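# A short linear proof of Guzzetti's theorems on the equation PVI$_\mu$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzzetti determined the critical behaviour on spiral domains, the monodromy data and the elliptic representation of solutions of the Painlevé equation PVI$_\mu$. We obtain all three results from one construction, which uses one Neumann series and one hypergeometric function. It needs no nonlinear iteration and no asymptotic matching, and a single formula covers the generic, resonant and degenerate cases.

## 1. Introduction

### 1.1 Setting

The equation PVI$_\mu$ is
$$
y''=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)y'^2-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y'+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big[(2\mu-1)^2+\frac{x(x-1)}{(y-x)^2}\Big].
$$
Since PVI$_0$ and PVI$_1$ coincide, we assume $\mu\in\mathbb C\setminus\{0\}$. Near $0$, the variable $x$ lies on the universal cover, so it carries a value of $\log x$.

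As in [G], we start from the classical isomonodromic description [JM, DM].

**(A)** Let $A_0,A_x,A_1$ be nilpotent $2\times2$ matrix functions of $x$ with sum $L=\operatorname{diag}(-\mu,\mu)$. Suppose an invertible matrix $Y$ satisfies
$$
\partial_zY=AY,\quad A=\frac{A_0}{z}+\frac{A_x}{z-x}+\frac{A_1}{z-1},\qquad \partial_xY=-\frac{A_x}{z-x}Y. \tag{1}
$$
Then the monodromy of $Y$ is constant. The zero $z=y(x)$ of the linear polynomial $z(z-x)(z-1)A_{12}$ solves PVI$_\mu$, unless it is identically $0$, $1$, $x$ or $\infty$. Every solution arises in this way, from a system that is unique up to constant diagonal conjugation. Both continue meromorphically to the universal cover of $\mathbb C\setminus\{0,1\}$.

We may also allow $L$ a constant lower left entry. A constant lower unipotent conjugation removes that entry and does not change $A_{12}$.

For $0<x<1$, let $M_0,M_x,M_1$ be the monodromy matrices along positive loops that reach the poles through the upper half-plane. Then $M_1M_xM_0$ is the monodromy along a large circle. For other $x$, the loops are carried along with $x$. The **triple** of $y$ is defined, up to changing two signs, by
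$$
x_0^2=2-\operatorname{tr}M_0M_x,\qquad x_1^2=2-\operatorname{tr}M_xM_1,\qquad x_\infty^2=2-\operatorname{tr}M_0M_1,
$$
$$
x_0^2+x_1^2+x_\infty^2-x_0x_1x_\infty=4\sin^2\pi\mu. \tag{2}
$$

### 1.2 The theorem

Put
$$
g(\sigma)=\frac{4^\sigma\,\Gamma\!\left(\frac{1+\sigma}2\right)^2}{\Gamma\!\left(1-\mu+\frac\sigma2\right)\Gamma\!\left(\mu+\frac\sigma2\right)}.
$$
The words *even* and *odd* refer to the substitution $(\xi,\eta)\mapsto(-\xi,-\eta)$.

**Theorem.** *Let $\sigma\notin(-\infty,-1]\cup[1,\infty)$. There are $r>0$ and an even holomorphic function $\phi(\xi,\eta)=O(|\xi|^2+|\eta|^2)$ on $|\xi|,|\eta|<r$ with the following property. For any $b\neq0$, set*
$$
\xi=\frac b2\,x^{(1-\sigma)/2},\qquad \eta=\frac1{2b}\,x^{(1+\sigma)/2},\qquad\text{so that } x=4\xi\eta. \tag{3}
$$
*Then*
$$
y_{\sigma,b}=\big(\xi e^{\phi}+\eta e^{-\phi}\big)^2 \tag{4}
$$
*solves PVI$_\mu$ on $\Omega=\{x:|\xi|,|\eta|<r\}$. With $U=b\,g(-\sigma)$ and $W=g(\sigma)/b$, its triple is*
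$$
x_0=2\sin\frac{\pi\sigma}2,\qquad x_1=i(U-W),\qquad x_\infty=e^{i\pi\sigma/2}U+e^{-i\pi\sigma/2}W. \tag{5}
$$
*The radius $r$ can be chosen locally uniformly in $\sigma$. The function $\phi$ is jointly holomorphic in $(\xi,\eta,\sigma)$, and its Taylor coefficients in $\xi,\eta$ are rational in $\sigma$.*

For $\sigma=0$ and $b^4=1$, formula (4) gives the singular solutions $y\equiv0$ and $y\equiv x$, which we admit as solutions in this case.

In the $\log x$ plane, $\Omega$ is the intersection of two half-planes. The condition on $\sigma$ says exactly that $\xi$ and $\eta$ both tend to $0$ along some ray. Thus $\Omega$ is convex and nonempty.

The main result of [G] consists of its Theorems 1 and 2, on critical behaviour and monodromy. Section 4 deduces both, and also its Theorem 3 on the elliptic representation.

### 1.3 Earlier proofs and what is new

Jimbo [J] treated generic Painlevé VI with $0\le\Re\sigma<1$, using an existence theorem of Sato, Miwa and Jimbo [SMJ]. Dubrovin and Mazzocco [DM] adapted this to PVI$_\mu$ with $2\mu\notin\mathbb Z$.

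Guzzetti [G] obtained the full range; see also [G2, G3]. His proof has four parts:

- a nonlinear iteration for the Schlesinger equations along spirals;
- a passage to two limiting linear systems;
- a computation of their connection matrices, case by case;
- a second nonlinear iteration for the elliptic representation.

Convergent expansions on spiral domains were also obtained by Shimomura [S1, S2].

Other approaches are known for generic data. Its, Lisovyy and Prokhorov [ILP] and Gavrylenko and Lisovyy [GL] build the four-point system from two three-point Riemann–Hilbert problems. They assume diagonalizable local monodromy, real $x$, $|\Re\sigma|\le1$, $\sigma\ne0$ and $\sigma\notin\pm2\mu+2\mathbb Z$. The first assumption already excludes PVI$_\mu$. Vyugin [V] obtains local expansions through vector bundles. Wang, Xie and Xu [WXX] recover Jimbo's generic formula from asymptotic and Stokes matrix theorems for a $3\times3$ system.

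I take the idea of gluing two three-point systems from [ILP, GL]. What is new is the following short route from that idea to all of Guzzetti's statements.

1. **The inner system is a regular perturbation in $(\xi,\eta)$.** The gluing is therefore solved once, on a bidisc. No estimate involves $\Re\sigma$ or $\arg x$, and the spiral domains lie in the preimage of this bidisc.
2. **Three vectors replace the connection matrices.** All three come from one scalar hypergeometric function, and (5) lists their determinants. No three-point inverse problem is solved. The computation uses neither logarithmic connection formulas nor a basis at the resonant point $z=\infty$, so it does not split into cases.
3. **The elliptic representation follows from (4)** by integrating a binomial series.

Writing nilpotent residues through vectors is standard for Frobenius manifolds (see [G, §2]). Describing monodromy by distinguished local solutions is in the spirit of [BJL].

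Besides (A), we use only the local theory of regular singular points and textbook identities for $\Gamma$, ${}_2F_1$ and $\operatorname{sn}$.

## 2. A three-point system

We use the method of Frobenius in the following form [CL, Ch. 4].

**(B)** Let $C(t)=\sum C_nt^n$ be traceless and holomorphic in $|t|<\rho$. Suppose the eigenvalues of $C_0$ do not differ by a nonzero integer. Then $t\Phi'=C(t)\Phi$ has a unique *Frobenius solution* $P(t)t^{C_0}$, with $P$ holomorphic in $|t|<\rho$ and $P(0)=I$. It satisfies
$$\det P=1,\qquad (n-\operatorname{ad}C_0)P_n=\sum_{k<n}C_{n-k}P_k,$$
and it depends holomorphically on parameters.

For column vectors $v,w\in\mathbb C^2$, put
$$\langle v,w\rangle=\det(v,w),\qquad N_vw=\langle v,w\rangle v.$$
Every nilpotent $2\times2$ matrix is some $N_v$. The entry $(N_v)_{12}$ is the square of the first component of $v$. For $C\in SL_2$ we have $CN_vC^{-1}=N_{Cv}$.

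Suppose a traceless system has a simple pole at $z_0$ with residue $N_v$. By (B), a fundamental matrix of determinant $1$ has the form $Y=H(z)(z-z_0)^{N_v}C$, with $H(z_0)=I$ and $C\in SL_2$. Its monodromy is therefore
$$
I+2\pi iN_c,\qquad c=C^{-1}v.
$$
This *monodromy vector* $c$ is characterized as follows: **$Yc$ is the solution that is holomorphic at $z_0$ and equals $v$ there.**

If $c_0,c_x,c_1$ are monodromy vectors for (1), then the triple is
$$
(x_0,x_1,x_\infty)=2\pi i\,\big(\langle c_0,c_x\rangle,\ \langle c_x,c_1\rangle,\ \langle c_0,c_1\rangle\big). \tag{6}
$$
Indeed, the squares are correct because $\operatorname{tr}N_vN_w=-\langle v,w\rangle^2$. Relation (2) is the expansion of $\operatorname{tr}M_1M_xM_0=2\cos2\pi\mu$.

Define
$$
h_m(s)=\frac{\Gamma(1+2s)}{\Gamma(1+s+m)\,\Gamma(1+s-m)}.
$$

**Lemma 1.** *Let $\Lambda$ have eigenvalues $\pm s$ with $2s\notin\mathbb Z$, and let $\Lambda+N_v$ have eigenvalues $\pm m$. Continue the Frobenius solution $P(t)t^\Lambda$ of*
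$$
\Phi'=\Big(\frac\Lambda t+\frac{N_v}{t-1}\Big)\Phi \tag{7}
$$
*along $(0,1)$. Its monodromy vector at $t=1$ is $c=h_m(-\Lambda)v$.*

*Proof.* Taking the trace of $(\Lambda+N_v)^2$ gives $\langle v,\Lambda v\rangle=m^2-s^2$. Put $\theta=t\,d/dt$, and try $w=(\theta u)v+u\Lambda v$ with a scalar function $u$. Then
$$(\theta-\Lambda)w=(\theta^2u-s^2u)v,\qquad N_vw=(m^2-s^2)uv.$$
So $w$ solves (7) provided that
$$
\theta^2u=s^2u+(m^2-s^2)\frac t{t-1}\,u .
$$
This is a Riemann equation with exponents $\pm s$ at $0$, exponents $0,1$ at $1$, and exponents $\pm m$ at $\infty$. It has the solution
$$
u=(t-1)\,t^s\,{}_2F_1(1+s+m,\,1+s-m;\,2;\,1-t).
$$
For this $u$, the vector $w$ is holomorphic at $1$ and $w(1)=v$. Hence $w=P(t)t^\Lambda c$.

Gauss's connection formula [DLMF, §15.8] states that, for $\gamma-\alpha-\beta\notin\mathbb Z$,
$$
{}_2F_1(\alpha,\beta;\gamma;1-t)=\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}(1+\cdots)+\frac{\Gamma(\gamma)\Gamma(\alpha+\beta-\gamma)}{\Gamma(\alpha)\Gamma(\beta)}t^{\gamma-\alpha-\beta}(1+\cdots),
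$$
where the dots are power series vanishing at $t=0$. It gives
$$
2s\,u=h_m(-s)\,t^s(1+\cdots)-h_m(s)\,t^{-s}(1+\cdots).
$$
The coefficient of $t^{\pm s}$ in $w$ is therefore $h_m(\mp s)\frac{s\pm\Lambda}{2s}v$. The matrices $\frac{s\pm\Lambda}{2s}$ are the spectral projections of $\Lambda$, so adding the two coefficients gives $c=h_m(-\Lambda)v$. ∎

## 3. Proof of the Theorem

### Step 1. The outer and inner systems

Put $s=\sigma/2$ and
$$
e_\pm=\binom1{\mu\pm s},\qquad v_0=\frac{be_-+b^{-1}e_+}2,\qquad v_x=\frac{i(be_--b^{-1}e_+)}2,\qquad v_1=\binom i0 .
$$
Then
$$
\Lambda:=N_{v_0}+N_{v_x}=\begin{pmatrix}-\mu&1\\ s^2-\mu^2&\mu\end{pmatrix},\qquad L:=\Lambda+N_{v_1}=\begin{pmatrix}-\mu&0\\ s^2-\mu^2&\mu\end{pmatrix},
$$
and $\Lambda e_\pm=\pm se_\pm$. Since $2s$ is not a nonzero integer, (B) applies to $\pm\Lambda$. This includes $s=0$.

The *outer solution* $\Phi=P(z)z^\Lambda$ is the Frobenius solution of (7) with $v=v_1$ and $t=z$. It does not depend on $x$ or $b$.

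Let $\Psi_*=(I+O(1/\zeta))\zeta^\Lambda$ be the Frobenius solution at $\infty$ of
$$
\Psi_*'=\Big(\frac{N_{v_0}}\zeta+\frac{N_{v_x}}{\zeta-1}\Big)\Psi_*. \tag{8}
$$
The *inner solution* is $\Psi=x^\Lambda\Psi_*(z/x)$. It has the form $Q(z)z^\Lambda$ with $Q(\infty)=I$. Since $x\partial_x\Psi=\Lambda\Psi-z\partial_z\Psi$, it satisfies
$$
\partial_z\Psi=\Big(\frac{N_{x^\Lambda v_0}}z+\frac{N_{x^\Lambda v_x}}{z-x}\Big)\Psi,\qquad \partial_x\Psi=-\frac{N_{x^\Lambda v_x}}{z-x}\Psi. \tag{9}
$$

By (3),
$$
\sqrt x\,x^\Lambda v_0=\xi e_-+\eta e_+,\qquad \sqrt x\,x^\Lambda v_x=i(\xi e_--\eta e_+).
$$
The two residues in (9) add up to $\Lambda$, so the first equation becomes
$$
\partial_z\Psi=\Big(\frac\Lambda z-\frac{N_{\xi e_--\eta e_+}}{z(z-4\xi\eta)}\Big)\Psi. \tag{10}
$$
Here $x$ and $b$ enter only through $\xi$ and $\eta$, which we may treat as independent variables. By (B), $Q$ is holomorphic for $|z|>\frac14$ and $|\xi|,|\eta|<\frac14$. It is even, and it equals $I$ at $\xi=\eta=0$.

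### Step 2. Gluing

Let $\mathcal W$ be the Banach algebra of matrix Laurent series $\sum f_nz^n$ with norm
$$\sum_n\|f_n\|\max_{1/3\le|z|\le2/3}|z^n|.$$
Let $\Pi$ be the projection that keeps the powers $n\ge0$. It has norm $1$.

By Cauchy's estimates, $J=PQP^{-1}$ is a holomorphic $\mathcal W$-valued function of $(\xi,\eta,\sigma)$. It equals $I$ at $\xi=\eta=0$. Choose $r<\frac14$, locally uniformly in $\sigma$, so that $\|J-I\|\le\frac12$ for $|\xi|,|\eta|<r$. The Neumann series then solves the linear equation
$$
T+\Pi\big(T(J-I)\big)=I,\qquad T\in\Pi\mathcal W.
$$
This equation says that $\Pi(TJ)=I$.

Put $R=TJ$ and $S=TP$. Then $R$ is holomorphic in $|z|>\frac13$ with $R(\infty)=I$, and $S$ is holomorphic in $|z|<\frac23$. On the overlap,
$$RP=SQ.$$
In particular $\det R=\det S$ there, so both determinants equal $1$ by Liouville's theorem. The matrices $R,S$ are holomorphic in $(\xi,\eta,\sigma)$ and even. At $\xi=\eta=0$ we have $R=I$ and $S=P$.

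For $x\in\Omega$, define
$$
Y=R\Phi\quad\big(|z|>\tfrac13\big),\qquad Y=S\Psi\quad\big(|z|<\tfrac23\big).
$$
The two definitions agree on the overlap.

By (7) and (9), $\partial_zY\,Y^{-1}$ is single-valued and equals $L/z+O(z^{-2})$ at infinity. Its only singularities are simple poles at $0,x,1$, with residues
$$
A_0=N_{S(0)x^\Lambda v_0},\qquad A_x=N_{S(x)x^\Lambda v_x},\qquad A_1=N_{R(1)v_1}.
$$
Likewise, $\partial_xY\,Y^{-1}$ is single-valued and vanishes at infinity. Its only singularity is a simple pole at $x$, with residue $-A_x$. By Liouville's theorem, $Y$ satisfies (1).

### Step 3. The form of $y$

Write $O_k$ for a convergent series in $\xi,\eta$ with no terms of degree below $k$. We decrease $r$ when necessary. With $[\,\cdot\,]_1$ denoting the first component, put
$$
\begin{aligned}
p_0&=[S(0)(\xi e_-+\eta e_+)]_1=\xi+\eta+O_3,\\
p_x&=[S(4\xi\eta)(\xi e_--\eta e_+)]_1=\xi-\eta+O_3,\\
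p_1&=R_{11}(1)=1+O_2.
\end{aligned}
$$
The first two functions are odd and the third is even. We have
$$
A_{12}=\frac{p_0^2}{xz}-\frac{p_x^2}{x(z-x)}-\frac{p_1^2}{z-1}=\frac{\kappa\,(y-z)}{z(z-x)(z-1)},
$$
where comparison of residues gives
$$
\kappa=p_0^2+(1-x)p_1^2=1+O_2,\qquad \kappa y=p_0^2,\qquad \kappa(y-x)=(1-x)p_x^2.
$$
Define the odd functions
$$
\tilde\xi=\frac{p_0+\sqrt{1-x}\,p_x}{2\sqrt\kappa}=\xi+O_3,\qquad \tilde\eta=\frac{p_0-\sqrt{1-x}\,p_x}{2\sqrt\kappa}=\eta+O_3.
$$
Then $y=(\tilde\xi+\tilde\eta)^2$ and $y-x=(\tilde\xi-\tilde\eta)^2$. Subtracting gives
$$\tilde\xi\tilde\eta=\xi\eta.$$
This holds on the whole bidisc, because every point with $\xi\eta\ne0$ arises from some $x$ and $b$.

It follows that $\tilde\xi$ vanishes on $\xi=0$. Hence $\tilde\xi=\xi e^\phi$ and $\tilde\eta=\eta e^{-\phi}$, with $\phi=O_2$ even. This proves (4).

By (A), $y$ solves PVI$_\mu$ unless $y\equiv0$ or $y\equiv x$. These exceptions mean that $b^2x^{-\sigma}e^{2\phi}\equiv\mp1$. Logarithmic differentiation then gives $\sigma=2x\,d\phi/dx=O_2$. Letting $\xi,\eta\to0$ forces $\sigma=0$ and $b^4=1$. Conversely, for those values $v_0$ or $v_x$ vanishes, so $y\equiv0$ or $y\equiv x$.

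For rationality, expand in $\xi,\eta$. By (B) and (10), each coefficient of $J$ is a Laurent series in $z$ with finitely many negative powers, whose coefficients are rational in $\sigma$. Products and $\Pi$ preserve this property, and the $k$-th Neumann term is $O_{2k}$. So $R$ and $S$ have the same property. Each Taylor coefficient of $R(1)$, $S(0)$ and $S(4\xi\eta)$ is therefore a finite sum of rational functions of $\sigma$. The same follows for $\phi$.

### Step 4. The triple

Take $z=\frac12$ as base point. The loop around $1$ can be kept in $|z|>\frac13$, and the loops around $0$ and $x$ in $|z|<\frac23$. Thus $M_1$ is a monodromy matrix of $\Phi$, while $M_0$ and $M_x$ are monodromy matrices of $\Psi$.

The function $\Psi$ is defined for all values of $\arg x$, and by (9) its monodromy is constant. We may therefore compute it for $x>0$, even if $\Omega$ misses the positive axis.

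Assume first that $s\neq0$, and apply Lemma 1 three times.

- For $\Phi$ we have $m=\mu$, so $c_1=h_\mu(-\Lambda)v_1$.
- The substitution $t=1/\zeta$ turns (8) into (7) with data $(-\Lambda,v_x)$ and $m=0$. Its Frobenius solution is $\Psi_*$. So $c_x=h_0(\Lambda)v_x$.
- The substitution $t=1/(1-\zeta)$ turns (8) into (7) with data $(-\Lambda,v_0)$ and $m=0$. Continuation through the upper half-plane gives $\zeta=e^{i\pi}(1-t)/t$. Hence $\Psi_*$ is the Frobenius solution times $e^{i\pi\Lambda}$, and $c_0=e^{-i\pi\Lambda}h_0(\Lambda)v_0$.

With $d_\pm=h_0(\pm s)e_\pm$, this reads
$$
c_0=\tfrac12\big(be^{i\pi s}d_-+b^{-1}e^{-i\pi s}d_+\big),\qquad c_x=\tfrac i2\big(bd_--b^{-1}d_+\big).
$$
We have $\langle e_-,e_+\rangle=2s$ and $\langle e_\pm,v_1\rangle=-i(\mu\pm s)$. Since $\Lambda$ is traceless, $\langle v,h_\mu(-\Lambda)w\rangle=\langle h_\mu(\Lambda)v,w\rangle$. The reflection and duplication formulas for $\Gamma$ give
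$$
h_0(s)h_0(-s)=\frac{\tan\pi s}{\pi s},\qquad \pi(\mu+s)\,h_0(s)h_\mu(s)=g(\sigma).
$$
Consequently
$$
2\pi i\langle d_-,d_+\rangle=4i\tan\pi s,\qquad 2\pi i\langle d_\pm,c_1\rangle=2g(\pm\sigma).
$$
Substitution in (6) gives (5).

By (B), the monodromy matrices of $\Phi$ and $\Psi_*$ are continuous at $s=0$. So are the three expressions for $c_j$. Hence (5) also holds at $s=0$. ∎

## 4. Guzzetti's three theorems

### 4.1 Critical behaviour

Call $\sigma$ *allowed* if $\sigma\notin(-\infty,0)\cup[1,\infty)$. For allowed $\sigma$ and $a\ne0$, put $y(x;\sigma,a)=y_{\sigma,b}$, where
$$
b^2=4a\quad(\sigma\neq0),\qquad (b+b^{-1})^2=4a\quad(\sigma=0).
$$
The choice of $b$ is immaterial, since it affects only the signs of $v_0$ and $v_x$.

For nonreal $\sigma$, fix $\theta_1,\theta_2\in\mathbb R$ and $0<\tilde\sigma<1$. Guzzetti's domain is
$$
D=\big\{|x|<\epsilon,\quad e^{-\theta_1\Im\sigma}|x|^{\tilde\sigma}\le|x^\sigma|\le e^{-\theta_2\Im\sigma}\big\}.
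$$
His paths are the curves $|x^\sigma|=C|x|^\Sigma$ in $D$, with $0\le\Sigma\le\tilde\sigma$. For real $\sigma$, take $D=\{|x|<\epsilon\}$ and $\tilde\sigma=\Sigma=\sigma$.

**Corollary 1** ([G, Theorem 1]). *For small $\epsilon$, the function $y(x;\sigma,a)$ is a holomorphic solution on $D$. If $\sigma=0$, then $y=ax(1+O(x))$. Otherwise, uniformly on $D$,*
$$
y=ax^{1-\sigma}\Big[\Big(1+\frac{x^\sigma}{4a}\Big)^2+O\big(|x|^{1-\tilde\sigma}\big)\Big]. \tag{11}
$$

*Proof.* On $D$ we have $\xi^2=O(|x|^{1-\tilde\sigma})$ and $\eta^2=O(|x|)$, and $\eta/\xi=x^\sigma/b^2$ is bounded. Hence $D\subset\Omega$ for small $\epsilon$, and $\phi=O(|x|^{1-\tilde\sigma})$. Now use (4). ∎

For $\Sigma>0$, formula (11) gives $y=ax^{1-\sigma}(1+O(|x|^\delta))$ with $\delta=\min(\Sigma,1-\tilde\sigma)$. For $\Sigma=0$, it gives Guzzetti's oscillating amplitude $a(1+x^\sigma/4a)^2$.

### 4.2 Monodromy data

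The converse part of [G, Theorem 2] uses the known fact that the triple determines the solution [DM, M]. For completeness we include the standard argument.

**Lemma 2.** *Two solutions with the same triple coincide, provided the triple is nonzero and $x_0\neq\pm2$.*

*Proof.* Fix $x$, and take both systems with $L$ diagonal. The determinants (6) are not all zero, so they determine the vectors $c_j$ up to $SL_2$ and signs. We may therefore choose $Y$ and $\tilde Y$ with equal monodromy. Then $\tilde YY^{-1}$ is single-valued and grows at most like a power of the logarithm at $0,x,1$. Hence it is entire.

At infinity we have the usual normal form $Y=(I+O(1/z))z^Lz^EC$, and similarly for $\tilde Y$. Here $E=0$ if $2\mu\notin\mathbb Z$. Otherwise $E$ is a multiple of the off-diagonal matrix unit $E_*$ for which $z^LE_*z^{-L}\to0$. Put $K=\tilde CC^{-1}$.

If $2\mu\notin\mathbb Z$, equality of monodromy makes $K$ diagonal.

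If $2\mu\in\mathbb Z$, it gives $\tilde EK=KE$. Moreover $E\neq0$. Otherwise $M_1M_xM_0=\pm I$, which forces the triple to be zero or $x_0^2=4$. Hence $K$ preserves $\ker E_*$.

In both cases $z^Lz^{\tilde E}Kz^{-E}z^{-L}=z^LKz^{-L}$ is bounded. So $\tilde YY^{-1}$ is constant. It commutes with $L$ and is therefore diagonal, which gives $\tilde y=y$. ∎

Guzzetti uses the functions
$$G=\frac{g(\sigma)}2,\qquad f=\frac{2\cos^2(\pi\sigma/2)}{\cos\pi\sigma-\cos2\pi\mu}.$$
The reflection formula gives
$$
g(\sigma)g(-\sigma)=\frac{\sin^2\pi\mu-\sin^2\pi s}{\cos^2\pi s}=\frac1f. \tag{12}
$$
The zeros of the two factors are as follows, with $m\in\mathbb Z$.

- $g(-\sigma)=0$ exactly when $\sigma=2\mu+2m$ with $m\ge0$, or $\sigma=-2\mu+2m$ with $m\ge1$. These are cases iii1 and iii3 of [G].
- $g(\sigma)=0$ exactly when $\sigma=2\mu+2m$ with $m\le-1$, or $\sigma=-2\mu+2m$ with $m\le0$. These are cases iii2 and iii4.

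**Corollary 2** ([G, Theorem 2]).

(a) *For $\sigma\ne0$, the triple of $y(x;\sigma,a)$ is (5) with*
$$U=2\sqrt a\,g(-\sigma),\qquad W=G/\sqrt a.$$
*If $\sigma\notin\pm2\mu+2\mathbb Z$, then $U=\sqrt a/(fG)$. For $\sigma=0$, the triple is*
$$\big(0,\ 2\sin(\pi\mu)\sqrt{1-a},\ 2\sin(\pi\mu)\sqrt a\big).$$

(b) *Conversely, let $y$ be a solution whose triple has $x_0\neq\pm2$ and at most one zero entry. Let $\sigma$ be any allowed root of $\cos\pi\sigma=1-x_0^2/2$. Then $y=y(x;\sigma,a)$ for some $a$ exactly in the following cases.*

I. *$\sigma\ne0$ and $\sigma\notin\pm2\mu+2\mathbb Z$. Then*
$$
a=\frac{ifG^2}{2\sin\pi\sigma}\Big[2(1+e^{-i\pi\sigma})-f\,(x_\infty^2+e^{-i\pi\sigma}x_1^2)\Big].
$$

II. *$\sigma=0$ and $\mu\notin\mathbb Z$. Then $a=x_\infty^2/(x_1^2+x_\infty^2)$.*

IIIa. *$\sigma\neq0$, $g(-\sigma)=0$ and $x_\infty^2=-e^{-i\pi\sigma}x_1^2$. Then $a=-g(\sigma)^2/(4x_1^2)$.*

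IIIb. *$\sigma\neq0$, $g(\sigma)=0$ and $x_\infty^2=-e^{i\pi\sigma}x_1^2$. Then $a=-x_1^2/(4g(-\sigma)^2)$.*

*Proof.* Part (a) follows from (5), (12) and $g(0)=\sin\pi\mu$.

For (b), change two signs if necessary so that $x_0=2\sin\pi s$. The last two equations in (5) have the unique solution
$$
U=\frac{x_\infty-ie^{-i\pi s}x_1}{2\cos\pi s},\qquad W=\frac{x_\infty+ie^{i\pi s}x_1}{2\cos\pi s}.
$$
By (2) and (12), $UW=g(\sigma)g(-\sigma)$. Also,
$$
x_\infty^2+e^{-i\pi\sigma}x_1^2=2i\sin(\pi\sigma)\,U^2+2(1+e^{-i\pi\sigma})\,UW. \tag{13}
$$
By Lemma 2, it suffices to find $b\ne0$ with $U=b\,g(-\sigma)$ and $W=g(\sigma)/b$.

In cases I and II we have $UW\ne0$, so $b=U/g(-\sigma)$ works. In case I this gives $a=(fGU)^2$, and (13) yields the stated formula. In case II the formula follows from (a).

In case IIIa we have $UW=0$, so (13) gives $U=0$. Then $W=ix_1\ne0$, and $b=g(\sigma)/W$ works. Case IIIb is the same with $(\sigma,U,W)$ replaced by $(-\sigma,W,U)$.

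Finally, (a) shows that one of the four cases must hold whenever $y=y(x;\sigma,a)$. ∎

As in [G, §7], the symmetries $y(x)\mapsto1-y(1-x)$ and $y(x)\mapsto x\,y(1/x)$ transfer these results to $x=1$ and $x=\infty$. Their action on triples is given in [DM]. This solves the connection problem.

### 4.3 The elliptic representation

Let $F={}_2F_1(\frac12,\frac12;1;x)$. The half-periods for the modulus $k^2=x$ are
$$
\omega_1=\frac\pi2F,\qquad \omega_2=-\frac i2\,(F\log x+F_1),
$$
where $F_1$ is holomorphic in $|x|<1$ and $F_1(0)=-\log16$. The corresponding Weierstrass function satisfies [DLMF, §§22.4, 23.6]
$$
\wp(\omega_2+w)+\frac{1+x}3=x\operatorname{sn}^2w. \tag{14}
$$

**Corollary 3** ([G, Theorem 3]). *Let $\nu_1\in\mathbb C$ and $\nu_2\notin(-\infty,0]\cup[2,\infty)$. Put*
$$q_1=e^{i\pi\nu_1}(x/16)^{\nu_2},\qquad q_2=e^{-i\pi\nu_1}(x/16)^{2-\nu_2}.$$
*For small $r'>0$, PVI$_\mu$ has a solution*
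$$
y=\wp(\nu_1\omega_1+\nu_2\omega_2+V)+\frac{1+x}3
$$
*on the domain $|x|,|q_1|,|q_2|<r'$. Here $V$ is a convergent series*
$$
V=\sum_{n\ge1}a_nx^n+\sum_{n\ge0,\ m\ge1}x^n\big(b_{nm}q_2^m+c_{nm}q_1^m\big).
$$
*Its coefficients are rational in $\nu_2$ and independent of $\nu_1$, and $|V|\le M(\nu_2)(|x|+|q_1|+|q_2|)$.*

*Proof.* Apply the Theorem with $\sigma=1-\nu_2$ and $b=-i\,4^\sigma e^{i\pi\nu_1/2}$. Then $\xi^2=-4q_1$ and $\eta^2=-4q_2$. Put
$$
\vartheta=\frac{\pi\nu_1}2+is\log\frac x{16}-i\phi,\qquad X(t)=\frac{\sqrt x\,e^{it}}{2i},\qquad Z(t)=-\frac{\sqrt x\,e^{-it}}{2i}.
$$
We have $X+Z=\sqrt x\sin t$, $X(\vartheta)=\xi e^\phi$ and $Z(\vartheta)=\eta e^{-\phi}$. On the segment $[0,\vartheta]$, both $|X|$ and $|Z|$ are monotone and small at the endpoints, so they are small throughout. Thus (4) says
$$
y=x\sin^2\vartheta=x\operatorname{sn}^2w,\qquad w=\int_0^\vartheta\frac{dt}{\sqrt{1-(X+Z)^2}}.
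$$

Expand the integrand as $\sum k_{mn}X^mZ^n$. Here $k_{mn}=k_{nm}$, and only even $m+n$ occur. Since $XZ=x/4$, the diagonal terms add up to
$$\sum_n\frac{(1/2)_n}{n!}\binom{2n}n\Big(\frac x4\Big)^n=F.$$
For $m\neq n$, a primitive of $X^mZ^n$ is $X^mZ^n/(i(m-n))$. At $t=0$ we have $Z=-X$, so the contributions of these primitives cancel in pairs. Therefore $\omega_2+w=\nu_1\omega_1+\nu_2\omega_2+V$, where
$$
iV=s\,(F_1+F\log16)+F\phi+\sum_{m\ne n}\frac{k_{mn}}{m-n}\,\xi^m\eta^ne^{(m-n)\phi}.
$$
By (14), $y$ has the required form.

The function $V$ is even and holomorphic in $(\xi,\eta)$, vanishes at the origin, and has Taylor coefficients rational in $\sigma$. Every even monomial in $\xi,\eta$ is a numerical multiple of $x^n$, $x^nq_1^m$ or $x^nq_2^m$. This gives the expansion and the bound. ∎

## 5. Complements

### 5.1 The leading term determines the solution

The following proposition is not used above. It shows that $y(x;\sigma,a)$ does not depend on the construction, so Corollary 2 concerns the same solutions as [G].

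**Proposition.** *Let $\sigma$ be allowed, $a\neq0$ and $(\sigma,a)\ne(0,1)$. Let $t_n\to0$ along a path with $\Sigma>0$, or along the positive axis if $\sigma$ is real. Suppose a solution $\tilde y$ satisfies $\tilde y/(ax^{1-\sigma})\to1$ uniformly on the discs $|\log x-\log t_n|\le1$. Then $\tilde y=y(x;\sigma,a)$.*

*Proof.* Put $\lambda=\log(bx^{-\sigma/2})$. Then $\xi=\frac12\sqrt x\,e^\lambda$ and $\eta=\frac12\sqrt x\,e^{-\lambda}$, and (4) reads
$$y_{\sigma,b}=x\cosh^2\chi,\qquad \chi=\lambda+\phi.$$
On the discs we can write $\tilde y=x\cosh^2\tilde\chi$ with $\tilde\chi-\lambda\to0$. For $\sigma\ne0$ this holds because $\Re\lambda\to+\infty$. For $\sigma=0$ it holds because $\cosh^2$ is locally invertible at $\log b$. By Cauchy's estimate, $-2x\tilde\chi'\to\sigma$ at $x=t_n$.

At $x=t_n$, consider the holomorphic map $(\lambda,\sigma)\mapsto(\chi,-2x\chi')$ on a ball of fixed small radius about the given parameters. It differs from the identity by $O(|\xi|^2+|\eta|^2)$, which tends to $0$. By the inverse function theorem, for large $n$ the solution $\tilde y$ has the same Cauchy data at $t_n$ as some $y_{\sigma_n,b_n}$, where
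$$\sigma_n\to\sigma,\qquad b_n\,t_n^{(\sigma-\sigma_n)/2}\to b.$$
Hence $\tilde y=y_{\sigma_n,b_n}$. By (5), $\cos\pi\sigma_n$ does not depend on $n$, so $\sigma_n=\sigma$ for large $n$. Then $b_n\to b$, and $\tilde y=y_{\sigma,b}$. ∎

### 5.2 The printed statements in [G]

Four points in [G] need a qualification, which the statements above include.

1. If $\Sigma=0$ and $|x^\sigma|=4|a|$, the amplitude has zeros on the path, and the error must be additive, as in (11). A relative error would force $y$ to vanish exactly where $x^\sigma=-4a$. This already fails for Picard's solutions ($\mu=\frac12$, $V=0$), whose nearby zeros satisfy $x^\sigma=-4a(1-\sigma x/2+\cdots)$. On all other paths, (11) gives the relative error stated in [G].

2. For $(\sigma,a)=(0,1)$, both constructions give the singular solution $y\equiv x$. Likewise, $\nu_2=1$ with $\nu_1\in\mathbb Z$ gives $y\equiv0$ or $y\equiv x$.

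3. In case ii of [G, Theorem 2], $x_1^2$ and $x_\infty^2$ are misprints for $x_1$ and $x_\infty$, as the proof there shows.

4. The converse in case III requires the listed exponent to be allowed. For example, take $\mu=\frac14$, $x_0^2=2$ and $x_\infty^2=-ix_1^2\ne0$. The list in [G] then offers only real exponents with $|\sigma|\ge\frac32$. Corollary 2(a) shows that no $y(x;\sigma,a)$ has this triple. Corollary 2(b) gives the exact range.
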